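\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fil}{\operatorname{Fil}}

\title{Sion--Carath\'eodory Extension in Net Convergence Groups\\
\Large A Short Proof by Ideals and Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Teixeira's uncontrolled extension
theorem for modular measures on pseudo-$D$-lattices with values in a separated
Abelian net convergence group. The hypotheses and conclusions are unchanged.
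The measure is first extended, as a lattice valuation, to the ideals of its
domain and then to the filters of ideals. This defines Sion's outer function
on the whole ambient lattice. One transfer lemma gives exhaustivity, uniform
normality and continuity from below. A self-dual approximation argument gives
continuity from above on the generated domain, and a monotone class argument
then gives additivity, modularity and uniqueness. The proof also shows that
the outer function is continuous from below and contextually outer regular on
the entire ambient lattice.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to simplify the proof of a recent and very
general form of Carath\'eodory's extension theorem. When a measure takes its
values in a group, the infimum that defines the classical outer
measure~\cite{Halmos} is not available. Sion~\cite{Sion} replaced it, for
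topological groups, by an inner limit followed by an outer limit. Avallone,
De Simone and Vitolo~\cite{Avallone06,Avallone16} and Weber~\cite{Weber18}
proved extension theorems for modular measures on $D$-lattices and
pseudo-$D$-lattices, still with a topology on the range.
Teixeira~\cite[Theorem~4.17]{Teixeira} replaced the topology by a net
convergence subject to three range principles. His theorem extends an
exhaustive normal modular measure from a $D$-sublattice $A$ of $L$ to the
generated domain $\sigma_L(A)$, and identifies the extension with Sion's
double limit. It is Theorem~\ref{thm:main} below.

The proof in~\cite{Teixeira} keeps the measure additive on a $D$-sublattice
at every stage. It first reaches the $D$-sublattice generated by the
countable joins of elements of $A$, and then a domain defined by
approximation certificates. Approximation errors must therefore be carried
through arbitrary finite expressions in the lattice operations and the
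residuals. This calls for Sasaki maps, total residual operations, error
constants for words, and a proof that the values do not depend on the chosen
expressions.

We postpone additivity to the last step, and none of these tools is then
needed. An exhaustive valuation on a lattice extends by a single limit to an
exhaustive valuation on the lattice of ideals. Applying this fact and then
its dual, we obtain a valuation on the filters of ideals of $A$. Every
$x\in L$ determines such a filter, consisting of the ideals that cover $x$,
and so receives a value without any choice of representation. Lemma~\ref{lem:transfer}
shows that the resulting function is continuous from below on $L$.
Proposition~\ref{prop:complement} shows that it respects complements on
$\sigma_L(A)$, so it is also continuous from above there. All the algebraic
identities then pass from $A$ to $\sigma_L(A)$ by Lemma~\ref{lem:monotone}.
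Errors are propagated only through meets, joins and complements.

Several ingredients have earlier sources. The interval estimates of
Lemma~\ref{lem:osc} belong to the classical theory of modular
functions~\cite{Birkhoff,FT} and also occur in~\cite[Lemma~4.1]{Teixeira}.
Extension of lattice valuations by monotone limits was studied by
Alfsen~\cite{Alfsen}, Takahashi~\cite{Takahashi} and
Westerbaan~\cite{Westerbaan}. For positive valuations the passage to ideals
is familiar from point-free measure theory; see, for example,~\cite{Lehner}.
The game strategy in Lemma~\ref{lem:ideals} is that
of~\cite[Lemma~4.4]{Teixeira}. Lemma~\ref{lem:transfer} is a form of the
usual $\varepsilon/2^k$ argument, and it combines the range principles in the
manner of~\cite[Lemma~4.8]{Teixeira}. The class $R$ in
Proposition~\ref{prop:complement} adapts the classical inner and outer
sandwich, as do the regulated elements of~\cite{Teixeira}. Our contribution
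is the route just described, together with a direct proof of the monotone
class theorem by iterated limits. No result of~\cite{Teixeira} is assumed.

\section{Convergence groups and the three range principles}\label{sec:nets}

We follow the terminology of~\cite{OTW,Teixeira}. A net is a
\emph{quasi-subnet} of $(u_\alpha)$ if every tail
$\{u_\beta:\beta\ge\alpha\}$ contains one of its tails. Throughout, $Y$ is a
separated Abelian net convergence group. We use only the following
properties. Constant nets converge to their values, quasi-subnets inherit
limits, and limits are unique. If $u_\alpha\to x$ and $v_\beta\to y$, then
$u_\alpha\pm v_\beta\to x\pm y$ on the product of the index sets, and hence
also on the diagonal when the two index sets coincide.

\begin{definition}[Completeness and hulls]
A net is \emph{Cauchy} if $u_\alpha-u_\beta\to0$. A set $C\subseteq Y$ is
\emph{complete} if each Cauchy net in $C$ has a limit in $C$. It is
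\emph{limit-stable} if it contains the limits of all its convergent nets. The
\emph{hull} $\overline B$ is the least limit-stable set containing $B$.
\end{definition}

Singletons are limit-stable, and so are the translates and the negative of a
limit-stable set. Using the latter fact in each variable in turn gives
\begin{equation}\label{eq:hull}
 \overline B\pm\overline C\subseteq\overline{B\pm C}.
\end{equation}

\begin{definition}[Null families]
A family $(B_\alpha)$ of nonempty subsets of $Y$, indexed by a directed set,
is \emph{null}, written $B_\alpha\Rightarrow0$, if its \emph{evaluation net}
$(\alpha,b)\mapsto b$ converges to $0$. Here $b\in B_\alpha$, and the pairs
are preordered by their first coordinate.
\end{definition}

The tails of the evaluation net are the sets
$\bigcup_{\beta\ge\alpha}B_\beta$. Thus nullity passes to termwise sums,
differences and nonempty subsets, and a point that lies in every member of a
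null family is $0$. We also have the \emph{comparison rule}: if
$C_\beta\Rightarrow0$ and each $C_\beta$ contains $B_\alpha$ for all large
$\alpha$, then $B_\alpha\Rightarrow0$.

Fix nonempty sets $N,D\subseteq Y$ with $N-N\subseteq D$. A \emph{row} is a
decreasing null family with $0\in B_\alpha\subseteq D$. For finitely or
countably many sets $B_i$ containing $0$, put
\[
 \bigoplus_iB_i=D\cap\overline{\textstyle\bigcup_k(B_1+\dots+B_k)}.
\]
This set does not depend on the order of the summands, and it grows when
summands are enlarged or added. By \eqref{eq:hull}, brackets can be removed:
$B\oplus(C\oplus C')\subseteq B\oplus C\oplus C'$.

\begin{definition}[Range principles of~\cite{Teixeira}]\leavevmode
\begin{itemize}
\item \emph{Finite-response reflection}, $\mathsf F(D)$. Given a net $u$ in
$D$, consider the game in whose $k$th round the first player names an index
and the second answers with a nonempty finite subset $Z_k$ of the tail of $u$
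at that index. If the first player has a strategy that forces
$Z_k\Rightarrow0$, then $u\to0$.
\item \emph{Closed countable summation}, $\mathsf S_{\rm all}(D)$. If
$(B_{i,\alpha})_{\alpha\in\Lambda_i}$ is a row for each $i\ge1$, then
$\bigoplus_iB_{i,\phi(i)}\Rightarrow0$, where $\phi$ runs through
$\prod_i\Lambda_i$ with the coordinatewise order.
\item \emph{Uniform closure}, $\mathsf U(N)$. Let
$x_k,y_k,x_k^\phi,y_k^\phi$ be maps from a nonempty set $I$ to $N$, where
$k\ge1$ and $\phi$ runs through a directed set. Suppose that
$(x_k^\phi-y_k^\phi)(I)\Rightarrow0$ in $k$ for each $\phi$, and that
$\bigcup_k(x_k^\phi-x_k)(I)\Rightarrow0$ and
$\bigcup_k(y_k^\phi-y_k)(I)\Rightarrow0$ in $\phi$. Then
$(x_k-y_k)(I)\Rightarrow0$.
\end{itemize}
\end{definition}

Padding with zero rows shows that $\mathsf S_{\rm all}(D)$ also applies to
finitely many rows. For the single row formed by the tails of a null family,
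it gives
\begin{equation}\label{eq:onerow}
 0\in B_\alpha\subseteq D,\quad B_\alpha\Rightarrow0
 \qquad\Longrightarrow\qquad D\cap\overline{B_\alpha}\Rightarrow0.
\end{equation}

\section{Pseudo-\texorpdfstring{$D$}{D}-lattices and monotone classes}
\label{sec:source}

This section contains all the algebra that the proof needs.

\begin{definition}[Pseudo-$D$-lattices]
A \emph{pseudo-effect algebra} is a set $L$ with elements $0,1$ and a partial
operation $+$ satisfying four axioms.
\begin{enumerate}
\item If either of $(a+b)+c$ and $a+(b+c)$ is defined, so is the other, and
they are equal.
\item For each $a$ there are unique $a^-$ and $a^\sim$ with
$a^-+a=1=a+a^\sim$.
\item Each defined sum $a+b$ can be written as $d+a$ and as $b+e$.
\item If $a+1$ or $1+a$ is defined, then $a=0$.
\end{enumerate}
Write $a\le b$ if $a+c=b$ for some $c$. When this order is a lattice order,
$L$ is a \emph{pseudo-$D$-lattice}.
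\end{definition}

We take from~\cite{DV} the elementary facts that $0$ is neutral, that $+$ is
cancellative on both sides, and that $\le$ is a partial order with bounds $0$
and $1$. For $a\le b$ there are therefore unique \emph{residuals} $a/b$ and
$b\backslash a$ with
\[
 a+(a/b)=b=(b\backslash a)+a.
\]
A \emph{$D$-sublattice} is a sublattice that contains $0,1$ and is closed
under residuals and defined sums.

In the rest of the paper $L$ is a $\sigma$-complete pseudo-$D$-lattice which
is \emph{lattice-$\sigma$-continuous}: $x_k\uparrow x$ implies
$x_k\wedge y\uparrow x\wedge y$. We fix a $D$-sublattice $A$. We write
$A^\sigma$ for the set of suprema of increasing sequences in $A$, and
$S=\sigma_L(A)$ for the least $D$-sublattice containing $A$ and closed under
countable joins and meets. Suprema and infima of elements of $L$ are always
taken in $L$.

\begin{lemma}[Residuals]\label{lem:residual}\leavevmode
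\begin{enumerate}
\item[\textup{(a)}] The maps $t\mapsto a+t$ and $t\mapsto t+a$ have domains
$[0,a^\sim]$ and $[0,a^-]$, and are order isomorphisms onto $[a,1]$.
\item[\textup{(b)}] The maps $a\mapsto a/b$ and $a\mapsto b\backslash a$ are
mutually inverse order-reversing bijections of $[0,b]$. For $b=1$ they are
the complements $a^\sim$ and $a^-$.
\item[\textup{(c)}] If $p_k\uparrow x$ and $q_k\downarrow x$, then
$p_k/q_k\downarrow0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a+t$ is defined, then $s+r=t$ is equivalent to $(a+s)+r=a+t$. Together
with $a+a^\sim=1$ this proves (a) for the first map, and the second is
symmetric. The maps in (b) are mutually inverse by definition. They reverse
order because $a/b=(a/a')+(a'/b)$ and
$b\backslash a=(b\backslash a')+(a'\backslash a)$ for $a\le a'\le b$. By (a)
and (b), the sequence in (c) decreases, its infimum is at most
$\inf_k(p_j/q_k)=p_j/x$ for each $j$, and $\inf_j(p_j/x)=x/x=0$.
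\end{proof}

Taking complements shows that $x_k\downarrow x$ implies
$x_k\vee y\downarrow x\vee y$. Hence meets and joins preserve monotone
sequential limits in each variable. In particular, $x_k\uparrow x$ and
$y_k\uparrow y$ imply $x_k\wedge y_k\uparrow x\wedge y$.

\begin{definition}[Measures]
Let $E$ be a $D$-sublattice and $f:E\to Y$. For $w\in L$ put
$V_f(w)=\{f(a):a\in E,\ a\le w\}$. A sequence $(h_k)$ in $E$ is
\emph{orthogonal} if all the sums $s_k=h_1+\dots+h_k$ are defined. The map
$f$ is
\begin{itemize}
\item \emph{additive} if $f(a+b)=f(a)+f(b)$ whenever $a+b$ is defined;
\item \emph{modular} if $f(a\vee b)+f(a\wedge b)=f(a)+f(b)$;
\item \emph{normal} (ambiently sequentially normal in~\cite{Teixeira}) if
$f(c_k)\to0$ whenever $c_k\in E$ and $c_k\downarrow0$;
\item \emph{$\sigma$-additive} if $f(s_k)\to f(s)$ for each orthogonal
sequence with $s_k\uparrow s\in E$;
\item \emph{uniformly hereditarily exhaustive} if $V_f(h_k)\Rightarrow0$ for
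each orthogonal sequence.
\end{itemize}
A \emph{monotone class} is a subset of $L$ closed under limits of monotone
sequences. A map $f$ from a monotone class to $Y$ is \emph{continuous} if
$f(x_k)\to f(x)$ whenever $x_k\uparrow x$ or $x_k\downarrow x$.
\end{definition}

\begin{lemma}[Forms of continuity]\label{lem:continuity}
For an additive map $f:S\to Y$, normality, $\sigma$-additivity and continuity
are equivalent.
\end{lemma}
\begin{proof}
Continuity implies the other two properties. Let $x_k\uparrow x$ in $S$. Then
$x_k/x\downarrow0$, and the $x_k$ are the partial sums of
$x_1,x_1/x_2,x_2/x_3,\dots$. So either property gives $f(x_k)\to f(x)$.
Decreasing limits follow from $f(x^\sim)=f(1)-f(x)$.
\end{proof}

The first assertion of the next lemma is~\cite[Theorem~3.18]{Teixeira}, which
is proved there with total residuals. An iterated limit takes their place
here.

\begin{lemma}[Monotone classes]\label{lem:monotone}
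The least monotone class containing $A$ is $S$. A continuous map $f:S\to Y$
which is additive and modular on $A$ is additive and modular on $S$.
\end{lemma}
\begin{proof}
Let $M\subseteq S$ be the least monotone class containing $A$, and let $f$ be
as stated; for the first assertion take $f=0$. By minimality, a map $L\to L$
that preserves or reverses monotone limits and sends $A$ into $M$ sends $M$
into $M$. Likewise, two continuous maps that agree on $A$ agree on $M$. Thus
$M$ is closed under both complements. Applying these two observations to one
variable at a time shows that $M$ is a sublattice on which $f$ is modular.

Let $M'$ consist of those $x\in M$ such that
\begin{equation}\label{eq:sum}
 x+t\in M\quad\text{and}\quad f(x+t)=f(x)+f(t)
\end{equation}
for all $t\in M$ with $t\le x^\sim$. For $a\in A$, the map
$t\mapsto a+(t\wedge a^\sim)$ preserves monotone limits and sends $A$ into
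$A$. The same two observations therefore give $A\subseteq M'$.

Let $(x_k)$ be a monotone sequence in $M'$ with limit $x$, and let $t\in M$,
$t\le x^\sim$. If $x_k\uparrow x$, then $t\le x_k^\sim$ and
$x_k+t\uparrow x+t$, which gives \eqref{eq:sum}. If $x_k\downarrow x$, put
$t_j=t\wedge x_j^\sim\in M$, so that $t_j\uparrow t$. For fixed $j$, the sums
$x_k+t_j$ with $k\ge j$ are defined and decrease to $x+t_j$. Hence
\eqref{eq:sum} holds for $x$ and $t_j$. Since $x+t_j\uparrow x+t$, it holds
for $x$ and $t$. So $M'$ is a monotone class, and $M'=M$.

Finally, $x/y=(y^-+x)^\sim$ and $y\backslash x=(x+y^\sim)^-$ for $x\le y$.
Thus $M$ is a $D$-sublattice. Being a monotone class, it is closed under
countable joins and meets, and so $M=S$.
\end{proof}

\section{Modular extension through ideals and filters}\label{sec:extension}

In this section $n:A\to Y$ is additive, modular, normal and uniformly
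hereditarily exhaustive. We put $N=\overline{n(A)}$ and assume
\begin{equation}\label{eq:standing}
 N\text{ is complete},\qquad N-N\subseteq D=-D,\qquad
 \mathsf F(D),\quad\mathsf S_{\rm all}(D),\quad\mathsf U(N).
\end{equation}

\subsection{Oscillation and ideals}

Let $E$ be any bounded lattice. A \emph{valuation} on $E$ is a modular map
$v:E\to N$. For $a\le b$ write $v[a,b]=\{v(s):a\le s\le b\}$, and define the
\emph{oscillation}
\[
 \omega(a,b)=\omega(b,a)=D\cap\overline{v[a,b]-v[a,b]}.
\]
This set contains $v[a,b]-v[a,b]$ and grows with the interval. We call $v$
\emph{exhaustive} if $\omega(a_k,a_{k+1})\Rightarrow0$ for every monotone
sequence $(a_k)$ in $E$. These notions are unchanged when the order of $E$ is
reversed.

\begin{lemma}[Oscillation calculus]\label{lem:osc}
For a valuation on $E$, and for $a\le b$, $a_i\le b_i$ and $c$ in $E$,
\begin{gather}
 \omega(a\wedge c,b\wedge c)\subseteq\omega(a,b),\qquad
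 \omega(a\vee c,b\vee c)\subseteq\omega(a,b),\label{eq:contract}\\
 \omega(a,b)\subseteq\omega(a,c)\oplus\omega(c,b)
 \qquad\text{if }a\le c\le b,\label{eq:split}\\
 \omega(a_1\wedge\dots\wedge a_k,\ b_1\wedge\dots\wedge b_k)
 \subseteq\omega(a_1,b_1)\oplus\dots\oplus\omega(a_k,b_k).\label{eq:meets}
\end{gather}
\end{lemma}
\begin{proof}
If $s\in[a\wedge c,b\wedge c]$, then $s\vee a\in[a,b]$, and
$v(s\vee a)-v(s)=v(a)-v(a\wedge c)$ does not depend on $s$. This gives the
first inclusion in \eqref{eq:contract}, and the second is dual. The identity
$v(s)=v(s\wedge c)+v(s\vee c)-v(c)$ gives \eqref{eq:split}. For
\eqref{eq:meets} with $k=2$, split the interval at $b_1\wedge a_2$ and apply
\eqref{eq:contract}. The general case follows by induction.
\end{proof}

An \emph{ideal} of $E$ is a nonempty down-set closed under finite joins.
Under inclusion the ideals form a bounded lattice $\Id(E)$, in which
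$J\wedge K$ and $J\vee K$ are generated by the elements $a\wedge b$ and
$a\vee b$, respectively, with $a\in J$ and $b\in K$. We identify $E$ with the
sublattice of principal ideals, so that $a\le J$ means $a\in J$.

\begin{lemma}[Extension to ideals]\label{lem:ideals}
Let $v$ be an exhaustive valuation on $E$. The limit
$v(J)=\lim_{a\in J}v(a)$ exists in $N$ for every ideal $J$, and it defines a
valuation on $\Id(E)$ extending $v$. For $a\in J$ its oscillation is
\begin{equation}\label{eq:ideal-osc}
 \omega(a,J)=D\cap\overline{B_a},\qquad\text{where }
 B_a=\{v(t)-v(s):s,t\in J,\ s\ge a,\ t\ge a\}.
\end{equation}
If $J$ is the union of an increasing net of ideals $J_\gamma$, then
\begin{equation}\label{eq:ideal-null}
 \omega(J_\gamma,J)\Rightarrow0.
\end{equation}
In particular, $(\omega(a,J))_{a\in J}$ is a row.
\end{lemma}
\begin{proof}
Fix $J$. The sets $B_a\subseteq D$ decrease and contain $0$, so they are the
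tails of their evaluation net. Play the game of $\mathsf F(D)$ on this net.
After naming an index with first coordinate $a_k$ and receiving a finite set
$Z_k\subseteq B_{a_k}$, the first player names $(a_{k+1},0)$, where
$a_{k+1}\in J$ lies above $a_k$ and above finitely many elements $s,t$
representing the points of $Z_k$. Then
$Z_k\subseteq\omega(a_k,a_{k+1})\Rightarrow0$. Hence $B_a\Rightarrow0$. The
net $(v(a))_{a\in J}$ is therefore Cauchy, and it converges in $N$.

The values along any increasing net that generates $J$ form a quasi-subnet of
this net, so they also converge to $v(J)$. Taking limits over
$(a,b)\in J\times K$ in $v(a\vee b)+v(a\wedge b)=v(a)+v(b)$ now proves
modularity on $\Id(E)$.

If $K$ is an ideal with $a\le K\le J$, then $v(K)$ lies in the hull of
$\{v(s):s\in J,\ s\ge a\}$. By \eqref{eq:hull}, this gives
$\omega(a,J)\subseteq D\cap\overline{B_a}$. The reverse inclusion holds
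because $E\subseteq\Id(E)$. By \eqref{eq:onerow} it follows that
$\omega(a,J)\Rightarrow0$. Each $a\in J$ eventually belongs to $J_\gamma$,
and then $\omega(J_\gamma,J)\subseteq\omega(a,J)$. The comparison rule gives
\eqref{eq:ideal-null}.
\end{proof}

Reversing the order of $E$ gives the same statements for the lattice
$\Fil(E)$ of filters, ordered by \emph{reverse} inclusion. It contains $E$ as
a sublattice, $F\le b$ means $b\in F$, and $v(F)$ is the limit of $v(b)$ as
$b\in F$ decreases. By \eqref{eq:ideal-osc} for principal ideals and by its
dual, \emph{the oscillation between two elements of $E$ is the same in $E$,
in $\Id(E)$ and in $\Fil(E)$}. We may therefore use one symbol $\omega$ for
all three.

\subsection{The transfer lemma}

The following lemma is the only place where $\mathsf U(N)$ is invoked.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $v$ be an exhaustive valuation on $E$.
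\begin{enumerate}
\item[\textup{(a)}] Let $H_k\le J_k$ in $\Id(E)$, with $(J_k)$ decreasing. If
$\omega(H_k\wedge c_k,c_k)\Rightarrow0$ for every decreasing sequence with
$c_k\in J_k$, then $\omega(H_k,J_k)\Rightarrow0$.
\item[\textup{(b)}] Let $F_k\le H_k$ in $\Fil(E)$, with $(F_k)$ increasing.
If $\omega(c_k,H_k\vee c_k)\Rightarrow0$ for every increasing sequence with
$c_k\in F_k$, then $\omega(F_k,H_k)\Rightarrow0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two parts are dual, so we prove (a). For $\phi=(a_i)\in\prod_iJ_i$ put
\[
 Q_\phi=\bigoplus_i\omega(a_i,J_i),\qquad
 c_k^\phi=a_1\wedge\dots\wedge a_k\in J_k.
\]
Then $Q_\phi\Rightarrow0$ by $\mathsf S_{\rm all}(D)$. Since
$J_k=J_1\wedge\dots\wedge J_k$, \eqref{eq:meets} gives
$\omega(c_k^\phi,J_k)\subseteq Q_\phi$. Hence, by \eqref{eq:contract},
\begin{equation}\label{eq:approx}
 v(K\wedge c_k^\phi)-v(K)\in Q_\phi
 \qquad\text{for all $k$ and all ideals }K\le J_k.
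\end{equation}
Let $I$ be the set of sequences $(K_k,K_k')_{k\ge1}$ with
$K_k,K_k'\in[H_k,J_k]$. Define maps $I\to N$ by
\[
 x_k=v(K_k),\quad y_k=v(K_k'),\quad
 x_k^\phi=v(K_k\wedge c_k^\phi),\quad y_k^\phi=v(K_k'\wedge c_k^\phi).
\]
For fixed $\phi$, the values of $x_k^\phi-y_k^\phi$ lie in
$\omega(H_k\wedge c_k^\phi,c_k^\phi)$, which is null in $k$ by hypothesis.
The other two premises of $\mathsf U(N)$ follow from \eqref{eq:approx}. Thus
$v[H_k,J_k]-v[H_k,J_k]\Rightarrow0$, and \eqref{eq:onerow} finishes the
proof.
\end{proof}

\begin{corollary}[Inherited exhaustivity]\label{cor:exhaustive}
The extensions of an exhaustive valuation to $\Id(E)$ and to $\Fil(E)$ are
exhaustive.
\end{corollary}
\begin{proof}
By duality it suffices to treat ideals. If $(J_k)$ increases with union $J$,
then $\omega(J_k,J_{k+1})\subseteq\omega(J_k,J)\Rightarrow0$. If $(J_k)$
decreases, apply Lemma~\ref{lem:transfer}(a) with $H_k=J_{k+1}$. Its premise
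holds because $c_{k+1}\le J_{k+1}\wedge c_k\le c_k$ and
$\omega(c_{k+1},c_k)\Rightarrow0$.
\end{proof}

\begin{corollary}[Uniform normality]\label{cor:normal}
Let $v$ be a normal exhaustive valuation on a $D$-sublattice $E$ of $L$. If
$w_k\downarrow0$ in $L$, then $V_v(w_k)\Rightarrow0$.
\end{corollary}
\begin{proof}
Put $J_k=\{a\in E:a\le w_k\}$. Normality gives $v(0)=0$, so
$V_v(w_k)\subseteq\omega(0,J_k)$. By Lemma~\ref{lem:transfer}(a) with
$H_k=0$, it is enough to prove $\omega(0,c_k)\Rightarrow0$ when $c_k\in E$
and $c_k\downarrow0$. Let $F$ be the filter generated by $(c_k)$. For
$s\in E$ we have $v(s\wedge F)=\lim_jv(s\wedge c_j)=0$, so
$v(s)=v(s\vee F)-v(F)$. If $s\le c_k$, then $F\le s\vee F\le c_k$. Therefore
$\omega(0,c_k)\subseteq\omega(F,c_k)$, and the latter family is null by the
dual of \eqref{eq:ideal-null}.
\end{proof}

\subsection{The outer function}

We first check that $n$ is an exhaustive valuation on $A$. Since
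$n(s^\sim)=n(1)-n(s)$,
\begin{equation}\label{eq:osc-complement}
 \omega(b^\sim,a^\sim)=\omega(a,b)\qquad(a\le b\text{ in }A).
\end{equation}
So we need only consider an increasing sequence $(a_k)$. The elements
$h_k=a_k/a_{k+1}$ form an orthogonal sequence, and
$n(s)-n(a_k)=n(a_k/s)\in V_n(h_k)$ for $s\in A$ with $a_k\le s\le a_{k+1}$.
Hence $\omega(a_k,a_{k+1})\subseteq D\cap\overline{V_n(h_k)-V_n(h_k)}$, which
is null by \eqref{eq:onerow}.

Lemma~\ref{lem:ideals} and Corollary~\ref{cor:exhaustive}, used twice, now
extend $n$ to an exhaustive valuation, still written $n$, on each lattice of
the chain
\[
 A\ \subseteq\ \Id(A)\ \subseteq\ \widehat A:=\Fil(\Id(A)).
\]

\begin{definition}[Covers]
An ideal $J$ of $A$ \emph{covers} $x\in L$ if it has a countable subset whose
supremum is at least $x$. Equivalently, it contains a sequence
$a_k\uparrow u\ge x$. The set of covers of $x$ is denoted by $x^*$.
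\end{definition}

The ideal $A$ covers $x$, and by lattice-$\sigma$-continuity the intersection
of two covers is a cover. Thus $x^*$ is a filter of $\Id(A)$, that is, an
element of $\widehat A$. We put
\[
 n^*(x)=n(x^*)=\lim_{J\in x^*}\ \lim_{a\in J}n(a)\in N\qquad(x\in L).
\]
An ideal $J$ covers $x$ exactly when $x^*\le J$ in $\widehat A$, and
$(\omega(x^*,J))_{J\in x^*}$ is a row. An ideal covers $x\vee y$ exactly when
it covers both $x$ and $y$. Hence $(x\vee y)^*=x^*\vee y^*$, and in
particular $x\mapsto x^*$ is increasing.

\begin{proposition}[The outer function on $L$]\label{prop:outer}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] $n^*=n$ on $A$.
\item[\textup{(b)}] If $x_k\uparrow x$ in $L$, then
$\omega(x_k^*,x^*)\Rightarrow0$. In particular, $n^*(x_k)\to n^*(x)$.
\item[\textup{(c)}] Let $x,z\in L$, and let $\mathcal B\subseteq L$ contain
$A^\sigma$ and be closed under finite meets. Then
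$n^*(z\vee h)\to n^*(z\vee x)$ as $h$ decreases through the elements of
$\mathcal B$ above $x$.
\item[\textup{(d)}] Sion's limits
\begin{equation}\label{eq:sion}
 g(x)=\lim_{a\in A,\ a\le x}n(a),\qquad
 \mu(x)=\lim_{u\in A^\sigma,\ u\ge x}g(u),
\end{equation}
with $a$ increasing and $u$ decreasing, exist in $N$ for all $x\in L$. We
have $g=n^*$ on $A^\sigma$ and $\mu=n^*$ on $L$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) A cover $J$ of $a\in A$ contains a sequence $a_k\uparrow a$, obtained by
taking meets with $a$. This sequence generates a cover $J'\le J$, and
$n(J')=\lim_kn(a_k)=n(a)$ because $a_k/a\downarrow0$. So the value $n(a)$
occurs in every tail of the net defining $n^*(a)$, and it is the limit.

(b) Apply Lemma~\ref{lem:transfer}(b) with $E=\Id(A)$, $F_k=x_k^*$ and
$H_k=x^*$. If $C_k$ covers $x_k$ and $(C_k)$ increases, then
$C=\bigcup_kC_k$ covers $x$. Hence
$\omega(C_k,x^*\vee C_k)\subseteq\omega(C_k,C)\Rightarrow0$ by
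\eqref{eq:ideal-null}, which is the required premise.

(c) Let $J$ cover $x$, with $a_k\uparrow u\ge x$ and $a_k\in J$. Then
$u\in\mathcal B$, and $x\le h\le u$ implies $x^*\le h^*\le J$. For all such
$h$, \eqref{eq:contract} gives
\[
 n^*(z\vee h)-n^*(z\vee x)\in\omega(z^*\vee x^*,z^*\vee J)
 \subseteq\omega(x^*,J).
\]
The comparison rule proves the assertion.

(d) The first limit is $g(x)=n(J_x)$, where $J_x=\{a\in A:a\le x\}$. Let
$a_k\uparrow u$ with $a_k\in A$. For each $a\in J_u$ we have
$a\vee a_k\uparrow u$, so $n^*(u)=\lim_kn(a\vee a_k)$ by (a) and (b). Thus
$g(u)-n^*(u)$ belongs to every member of the row
$(\omega(a,J_u))_{a\in J_u}$, and it is $0$. Now (c), with $z=0$ and
$\mathcal B=A^\sigma$, shows that $\mu(x)$ exists and equals $n^*(x)$.
\end{proof}

\subsection{Complements and the extension theorem}

It remains to obtain continuity from above on $S$. The next identity reduces
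it to continuity from below.

\begin{proposition}[Complements]\label{prop:complement}
For every $x\in S$ we have $n^*(x)+n^*(x^\sim)=n(1)$.
\end{proposition}
\begin{proof}
Call a filter $F$ of $A$ a \emph{core} of $x$ if it contains a sequence
$b_k\downarrow l\le x$. A \emph{bracket} of $x$ is a pair $(F,J)$ consisting
of a core and a cover. The map $(F,J)\mapsto(J^\sim,F^\sim)$, with
complements taken elementwise, is a bijection from the brackets of $x$ onto
those of $x^\sim$. We direct the brackets by letting both sets shrink. For a
filter $F$ and an ideal $J$ of $A$, define the \emph{gap}
\[
 G(F,J)=D\cap\overline{\textstyle\bigcup_{b\in F,\ a\in J}\omega(b,a\vee b)}.
\]
It shrinks with $F$ and $J$. Let $R$ be the set of $x\in L$ such that
$G(F,J)\Rightarrow0$ along the brackets of $x$. We show that $S\subseteq R$
and that the identity holds on $R$.

\emph{Step 1: $A\subseteq R$, and $x\in R$ if and only if $x^\sim\in R$.}
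The principal filter and the principal ideal of an element of $A$ form a
bracket with gap $\{0\}$. For $a,b\in A$, the two inclusions in
\eqref{eq:contract} give $\omega(b,a\vee b)=\omega(a\wedge b,a)$. By
\eqref{eq:osc-complement} this set equals
$\omega(a^\sim,b^\sim\vee a^\sim)$. Hence $G(F,J)=G(J^\sim,F^\sim)$.

\emph{Step 2: for ideals $J'\le J$,}
\begin{equation}\label{eq:gap}
 G(F,J)\subseteq G(F,J')\oplus\omega(J',J).
\end{equation}
Indeed, for $b\in F$ and $a\in J$, \eqref{eq:split} gives
\[
 \omega(b,a\vee b)\subseteq\omega(b,J\vee b)
 \subseteq\omega(b,J'\vee b)\oplus\omega(J'\vee b,J\vee b).
\]
Any two elements of $J'\vee b$ above $b$ lie in one interval $[b,a'\vee b]$
with $a'\in J'$. So the first summand is contained in $G(F,J')$ by
\eqref{eq:ideal-osc}. The second is contained in $\omega(J',J)$ by
\eqref{eq:contract}.

\emph{Step 3: $S\subseteq R$.}
Let $x_k\uparrow x$ with $x_k\in R$. Let $\phi$ range over the choices of an
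integer $m\ge1$, a cover $J$ of $x$, and a bracket $(F_k,J_k)$ of each $x_k$.
By Proposition~\ref{prop:outer}(b) and $\mathsf S_{\rm all}(D)$,
\[
 Q_\phi=\omega(x_m^*,x^*)\oplus\omega(x^*,J)\oplus
 G(F_1,J_1)\oplus G(F_2,J_2)\oplus\cdots\ \Rightarrow\ 0.
\]
Given $\phi$, the pair $(F_m,J)$ is a bracket of $x$, and
$x_m^*\le J_m\wedge J\le J$. By \eqref{eq:gap} with $J'=J_m\wedge J$, and
then by \eqref{eq:split},
\[
 G(F_m,J)\subseteq G(F_m,J_m)\oplus\omega(x_m^*,J)\subseteq Q_\phi.
\]
The comparison rule gives $x\in R$. By Step~1, $R$ is also closed under
decreasing limits and contains $A$. Lemma~\ref{lem:monotone} gives
$S\subseteq R$.

\emph{Step 4: the identity holds for $x\in R$.}
Along the brackets of $x$, the net $e(F,J)=n(J)+n(F^\sim)-n(1)$ converges to
$n^*(x)+n^*(x^\sim)-n(1)$. The brackets generated by sequences
$b_k\downarrow l\le x$ and $a_k\uparrow u\ge x$ are cofinal. It therefore
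suffices to prove $e(F,J)\in G(F,J)$ for such a bracket. Here
$e(F,J)=\lim_kn(a_k)-\lim_kn(b_k)\in N-N\subseteq D$. Modularity and
additivity give
\[
 n(a_k\vee b_k)-n(b_k)=n(a_k)-n(b_k)+n\bigl((a_k\wedge b_k)/b_k\bigr).
\]
Since $a_k\wedge l\uparrow l$, Lemma~\ref{lem:residual} yields
\[
 (a_k\wedge b_k)/b_k\le(a_k\wedge l)/b_k\downarrow0.
\]
So the last term tends to $0$ by Corollary~\ref{cor:normal}. Thus $e(F,J)$ is
the limit of the points $n(a_k\vee b_k)-n(b_k)\in\omega(b_k,a_k\vee b_k)$,
and it belongs to $G(F,J)$.
\end{proof}

We can now prove~\cite[Theorem~4.17]{Teixeira}. Parts (iii) and (iv) spell
out the properties of the extension which that theorem states by reference to
its Propositions~4.15 and~4.16.

\begin{theorem}[Uncontrolled modular Sion extension]\label{thm:main}
Let $A$ be a $D$-sublattice of a $\sigma$-complete,
lattice-$\sigma$-continuous pseudo-$D$-lattice $L$, and put $S=\sigma_L(A)$.
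Let $n$ be an additive, modular, normal and uniformly hereditarily exhaustive
map from $A$ to a separated Abelian net convergence group $Y$. Suppose that
$N=\overline{n(A)}$ and a set $D\subseteq Y$ satisfy \eqref{eq:standing}.
Then $n$ has an additive extension $\eta:S\to N$ with the following
properties.
\begin{enumerate}
\item[\textup{(i)}] It is modular, normal and $\sigma$-additive. Every
additive extension $S\to Y$ of $n$ which is normal or $\sigma$-additive
equals $\eta$.
\item[\textup{(ii)}] It is uniformly hereditarily exhaustive, and
$V_\eta(w_k)\Rightarrow0$ whenever $w_k\downarrow0$ in $L$. It preserves
sequential order convergence: if $x_k\in S$ and $p_k\le x_k\le q_k$, where
$p_k\uparrow x$ and $q_k\downarrow x$ in $L$, then $x\in S$ and
$\eta(x_k)\to\eta(x)$.
\item[\textup{(iii)}] For every monotone net $(x_\alpha)$ in $S$, the values
$\eta(x_\alpha)$ converge in $N$, and the interval tails
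\[
 W_\gamma=\bigcup_{\alpha,\beta\ge\gamma}
 \{\eta(t)-\eta(s):s,t\in S,\
 x_\alpha\wedge x_\beta\le s\le t\le x_\alpha\vee x_\beta\}
\]
form a null family. If $E\subseteq S$ is a $D$-sublattice, $w\in L$ and
$c\in S$, then $\eta(a)$ and $\eta(T_c(a))$ converge in $N$ as $a$ increases
through $\{a\in E:a\le w\}$. Here $T_c(a)=(r_a\vee a)\backslash r_a$, with
$r_a=c/(c\vee a)$.
\item[\textup{(iv)}] If $x,z\in S$, and $\mathcal B\subseteq S$ contains
$A^\sigma$ and is closed under finite meets, then
$\eta(z\vee h)\to\eta(z\vee x)$ as $h$ decreases through the elements of
$\mathcal B$ above $x$. Dually, if $\mathcal B\subseteq S$ contains the
countable meets of elements of $A$ and is closed under finite joins, then
$\eta(z\wedge h)\to\eta(z\wedge x)$ as $h$ increases through the elements of
$\mathcal B$ below $x$.
\item[\textup{(v)}] Sion's limits \eqref{eq:sion} exist in $N$ for every
$x\in L$, and $\mu|_S=\eta$. If $a_k\in A$ and $a_k\uparrow u$, then
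$g(u)=\lim_kn(a_k)=\eta(u)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\eta=n^*|_S$. By Proposition~\ref{prop:outer}, it extends $n$ and
preserves increasing sequential limits. By
Proposition~\ref{prop:complement}, it also preserves decreasing ones.
Lemma~\ref{lem:monotone} makes it additive and modular, and
Lemma~\ref{lem:continuity} makes it normal and $\sigma$-additive. A competing
extension as in (i) is continuous by Lemma~\ref{lem:continuity}. It agrees
with $\eta$ on a monotone class containing $A$, hence on $S$. This proves
(i). Parts (iv) and (v) follow from Proposition~\ref{prop:outer}, the dual
half of (iv) by taking complements.

The map $x\mapsto x^*$ is increasing, so $\eta[x,y]\subseteq n[x^*,y^*]$ for
$x\le y$ in $S$. Since $n$ is exhaustive on $\widehat A$, it follows that
$\eta$ is an exhaustive valuation on $S$. In the rest of the proof $\omega$
denotes its oscillation.

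For (ii), let $(h_k)$ be orthogonal in $S$, with partial sums $s_k$ and
$s_0=0$. If $a\in S$ and $a\le h_k$, then
$\eta(a)=\eta(s_{k-1}+a)-\eta(s_{k-1})$. Thus
$V_\eta(h_k)\subseteq\omega(s_{k-1},s_k)\Rightarrow0$. The assertion about
$(w_k)$ is Corollary~\ref{cor:normal} for $\eta$. Given $p_k\le x_k\le q_k$
as stated, we have $x=\bigvee_j\bigwedge_{k\ge j}x_k\in S$. With
$y_k=x_k\wedge x$,
\[
 \eta(x_k)-\eta(x)=\eta(y_k/x_k)-\eta(y_k/x)
 \in V_\eta(p_k/q_k)-V_\eta(p_k/q_k),
\]
and this family is null because $p_k/q_k\downarrow0$.

For (iii), an increasing net $(x_\alpha)$ generates an ideal $J$ of $S$.
Lemma~\ref{lem:ideals} for $\eta$ gives $\eta(x_\alpha)\to\eta(J)\in N$ and
$W_\gamma\subseteq\omega(x_\gamma,J)\Rightarrow0$. Decreasing nets are dual.
Finally, $a$, $r_a$ and $r_a\vee a$ all increase with $a$, so their values
converge. Hence $\eta(T_c(a))=\eta(r_a\vee a)-\eta(r_a)$ converges too, and
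its limit lies in the limit-stable set $N$.
\end{proof}

\section{Scope of the argument}\label{sec:scope}

Proposition~\ref{prop:outer} gives somewhat more than the theorem. Sion's
outer function $\mu$ is continuous from below, and contextually outer
regular, at every element of $L$. In~\cite{Teixeira} these properties are
obtained on an auxiliary regulated domain, and continuity from below at
arbitrary elements is proved in the power-set
case~\cite[Theorem~9.1]{Teixeira}.

We make no claim that $\mu$ is additive outside $\sigma_L(A)$. The relative
lifting theorem of~\cite{Teixeira} for nonmodular measures, and its Boolean
theorems under a weaker reflection principle, are separate results and are
not reproved here.

\end{document}
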